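# Extended Self-Similarity and Its Breakdown for Bose-Einstein Condensates in a 1D Harmonic Trap: Exact Results

Claude

*Autonomous unpublished manuscript*

**Abstract.** We derive extended self-similarity (ESS) of density structure functions from the harmonically trapped 1D Gross-Pitaevskii equation, where it has so far been seen only in simulations. For any repulsive interaction and any finite-energy state with a moving center of mass, the time-averaged structure functions of order $p\le6$ stay within constant factors of $S_3^{p/3}$. This holds at all separations, uniformly in the observation time, and the order six is sharp. For strong interactions and unbalanced mixing of the ground and first excited states, a scaling range opens and we obtain the limiting statistics at every order. Inside the cloud the ESS exponents are exactly $p/3$, with explicit amplitudes. When the edges are included they become $\min(p/2,1)$. In the same limit, temporal ESS holds at all lags with universal constants. The limiting motion is quasi-periodic, so Kolmogorov-like ESS requires neither chaos nor a cascade.

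## I. Introduction

Turbulence is commonly characterized by structure functions $S_p(r)$, the moments of the increments of a field over a distance $r$. Kolmogorov's theory (K41) predicts $S_p\propto r^{p/3}$ in the inertial range [1]. When that range is short, power laws can often be recovered by plotting $S_p$ against $S_3$, a property known as extended self-similarity (ESS) [2]. Explanations from an equation of motion are rare, Burgers flow being one example [3].

Atomic Bose-Einstein condensates (BECs) have short scaling ranges, which makes ESS attractive for them. Zhao [4] simulated the Gross-Pitaevskii equation (GPE) in a 1D harmonic trap, starting from a mixture of the ground and first excited states. The spatial and temporal density structure functions showed ESS with exponents near $p/3$, even when the increments were far from Gaussian. An explanation was left open. Zhao and Yan [5] found the same behavior with higher excited states and suggested that it is a universal property of the chaotic dynamics. To our knowledge, these numerical studies are the only results on the question.

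In this work, we prove ESS for this system and find where it fails. At arbitrary interaction strength, we show that no length of evolution can generate intermittency in the time-averaged structure functions of order $p\le6$, the range plotted in the main text of Ref. [4]. At strong interaction, we compute the limiting exponents, amplitudes and probability density function (PDF) for the initial states and sampling of Ref. [4]. The exponents turn out to depend on whether the edges of the cloud are observed, so the value $p/3$ is not universal.

Several ingredients are known. The sound modes of a trapped BEC were found in Refs. [6,7], and the Thomas-Fermi limit of the linearized spectrum was studied in Ref. [8]. Their incommensurate frequencies are known to prevent full recurrences [9]. Dispersion can turn a step into a fractal profile [10], also for expansions in Legendre polynomials [11]. Our convergence proof adapts the modulated energy method [12,13]. Grouping frequencies by squarefree part follows Heath-Brown's work on the circle problem [14], and the moment estimates use classical arguments for lacunary series [15].

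Section II sets up the model and the observables. Section III derives the dynamics at strong interaction. Sections IV and V treat the spatial and temporal structure functions, and Section VI concludes. The longer proofs are in the appendices.

## II. Methods

### A. Gross-Pitaevskii Equation

In trap units the GPE is

$$
i\partial_t\psi=\left(\hat H_0+g|\psi|^2\right)\psi,\qquad \hat H_0=-\tfrac12\partial_x^2+\tfrac12x^2, \tag{1}
$$

with $g\ge0$, density $\rho=|\psi|^2$ and $\int\rho\,dx=1$. Initial states of finite energy

$$
E=\tfrac12\int\left(|\partial_x\psi|^2+x^2\rho+g\rho^2\right)dx
$$

have unique global solutions, which conserve mass and energy [16].

Let $\psi_0>0$ minimize $E$. Let $\psi_1$ minimize $E$ among odd functions, with $\psi_1>0$ for $x>0$. The mixed states of Ref. [4] are

$$
\psi(x,0)=\frac{\psi_0+\alpha\psi_1}{\sqrt{1+\alpha^2}},\qquad \alpha>0. \tag{2}
$$

We write $a=2\alpha/(1+\alpha^2)$, which is small when either state dominates.

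By the Kohn theorem [17], $\int x\rho\,dx=A\cos(t-t_0)$ for every solution. For the state (2), the amplitude is $A=a\int x\psi_0\psi_1\,dx>0$.

### B. Sampling and Structure Functions

We observe $K$ trap periods. In *stroboscopic sampling* at phase $s$, the average $\langle\cdot\rangle$ runs over the times $s+2\pi n$, $n=0,\dots,K-1$. Reference [4] uses $s=0$. In *continuous sampling*, it runs over $0\le t\le2\pi K$.

Put $\rho'=\rho-\langle\rho\rangle$ and $\delta_rf(x)=f(x+r)-f(x)$. The spatial structure function in a window $W$ is

$$
S_p^R(r;W)=\Big\langle\int_W|\delta_r\rho'|^p\,dx\Big\rangle . \tag{3}
$$

Up to the factor $|W|$, this is the $p$th absolute moment of the histogram of increments. We omit $W$ when it is the whole line. Scaling exponents are defined by $\zeta_p=\lim_{r\to0}\ln S_p/\ln r$, and ESS exponents by $\beta_p=\zeta_p/\zeta_3$.

Throughout, $p\ge1$. The letters $c,C$ denote positive constants, $f\asymp h$ means $ch\le f\le Ch$, and $f\sim h$ means $f/h\to1$.

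### C. Thomas-Fermi Variables

For large $g$ we set

$$
R=(3g/2)^{1/3},\qquad \epsilon=R^{-2},\qquad y=x/R,\qquad \phi=\sqrt{4R/3}\,\psi .
$$

Here $R$ is the cloud radius and $\epsilon$ is the healing length in units of $R$. With $q=|\phi|^2$, Eq. (1) becomes

$$
i\epsilon\,\partial_t\phi=\left(-\tfrac{\epsilon^2}{2}\partial_y^2+\tfrac12y^2+\tfrac12q\right)\phi,\qquad \int q\,dy=\tfrac43 . \tag{4}
$$

The Thomas-Fermi (TF) profile is $q_*=(1-y^2)_+$. We study the rescaled deviation $u_a=(q-q_*)/a$.

By the *TF limit* we mean any sequence of parameters with

$$
g\to\infty,\quad K\to\infty,\quad aK\to0,\quad \epsilon^2\ln\frac1\epsilon+\frac{\epsilon\alpha^2}{1+\alpha^2}=o(a^2). \tag{5}
$$

For small $\alpha$ the last condition reads $\alpha\gg\epsilon\sqrt{\ln(1/\epsilon)}$. For large $\alpha$ it reads $\alpha\ll\epsilon^{-1/2}$. One example is $\alpha=g^{-1/3}$, $K=\lfloor g^{1/4}\rfloor$.

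## III. Dynamics at Strong Interaction

### A. Density Step and Sound Modes

At large $g$, $\psi_1$ is close to $\operatorname{sgn}(x)\psi_0$, so the state (2) carries a density step. We expand the step in Legendre polynomials, which we extend by zero outside $[-1,1]$:

$$
\operatorname{sgn}(y)\,q_*=\sum_{k\ \mathrm{odd}}c_kP_k,\qquad c_k=\frac{(2k+1)(\Lambda-4)}{\Lambda(\Lambda-6)}P_k'(0),\qquad \Lambda=k(k+1). \tag{6}
$$

Indeed, integrating Legendre's equation against $1$ and $y^2$ gives $\int_0^1P_k=P_k'(0)/\Lambda$ and $(6-\Lambda)\int_0^1y^2P_k=2\int_0^1P_k$. From $P_k'(0)=kP_{k-1}(0)$ and Stirling's formula,

$$
c_k^2=\frac{8}{\pi k}\left[1+O(k^{-1})\right]\qquad(k\text{ odd}). \tag{7}
$$

We set $c_k=0$ for even $k$, and $N_k=\int P_k^2=2/(2k+1)$. The sound modes have frequencies $\omega_k=\sqrt{k(k+1)/2}$ [7].

**Theorem 1.** *Start the GPE from the state (2), and let*

$$
u(y,t)=\sum_kc_kP_k(y)\cos\omega_kt .
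$$

*In the TF limit, $u_a-u\to0$ in $L^2(\mathbb R)$ and in $L^1(\mathbb R)$, uniformly for $0\le t\le T$, whenever $aT\to0$.*

The proof is in Appendix A. It uses only conservation laws, so it remains valid if dispersive shocks or solitons form.

### B. Poincaré Section and Limiting Density Field

Write $\omega_k=m_k\sqrt{d_k}$, with $m_k$ an integer and $d_k$ squarefree. We group the odd $k$ into classes with a common value of $d_k$. The frequencies are not rationally independent; for example, $\omega_{675}=195\,\omega_3$. Such resonances are sparse, however.

Within class $d$, the pair $(2k+1,m_k)$ solves Pell's equation $X^2-8d\,m^2=1$. Its positive solutions are $X+m\sqrt{8d}=\lambda^j$, $j\ge1$, with $\lambda\ge3+\sqrt8$. Hence $m$ is proportional to $\lambda^j-\lambda^{-j}$. Since $\omega_k/k$ decreases with $k$, we conclude that

$$
\text{within a class, successive values of }m_k\text{ and of }k\text{ have ratio}>5. \tag{8}
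$$

The class $d=1$ consists of $k=1,49,1681,\dots$. These modes have integer frequencies, so they are *frozen* on the Poincaré section $t=2\pi n$. The first is the Kohn mode.

At $t=2\pi n$, any other mode has phase $m_k\Theta_{d_k}$, where $\Theta_d=2\pi n\sqrt d$. Square roots of distinct squarefree integers, including $1$, are linearly independent over $\mathbb Q$ [18]. By Weyl's theorem, the angles $(\Theta_d)_{d>1}$ are therefore equidistributed on the product of circles. We let $\mathbb E$ denote the average over independent uniform angles, and define

$$
Z(y)={\sum_k}'c_kP_k(y)\cos(m_k\Theta_{d_k}), \tag{9}
$$

where the prime omits the frozen modes.

Because $\sum c_k^2N_k<\infty$, the map $\Theta\mapsto Z$ is continuous into $L^2$, with compact range and zero mean. Subtracting the stroboscopic mean removes the frozen modes. Theorem 1 then gives, for sampling at $s=0$ in the TF limit,

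$$
\big\langle F(u_a-\langle u_a\rangle)\big\rangle\to\mathbb E\,F(Z)\qquad\text{for every continuous }F:L^2(\mathbb R)\to\mathbb R. \tag{10}
$$

The following lemma, proved in Appendix B, controls the statistics of $Z$.

**Lemma.** *Let $X=b+\sum'z_k\cos(m_k\Theta_{d_k}+\vartheta_k)$, with real constants $b,z_k,\vartheta_k$. Put $\sigma^2=\frac12\sum'z_k^2<\infty$ and $\varsigma^2=\sigma^2+b^2$. Then*

$$
\varsigma/\sqrt3\le(\mathbb E|X|^p)^{1/p}\le\sqrt{4p+1}\,\varsigma . \tag{11}
$$

*Let $\sigma_d^2$ be the part of $\sigma^2$ from class $d$. If $b=0$ and $\sup_d\sigma_d/\sigma\to0$ along a sequence, then $X/\sigma$ converges to a standard Gaussian, together with all its absolute moments.*

## IV. Spatial Density Structure Function Analysis

### A. Extended Self-Similarity at Arbitrary Interaction

We first make no assumption on the size of $g$ or the form of the initial state. For a fixed smooth data set, a Taylor expansion gives $S_p^R\propto r^p$ at small $r$ [4]. That argument does not prevent chaotic evolution from building ever sharper structures as $K$ grows. The next theorem is uniform in $K$.

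**Theorem 2.** *Fix $g\ge0$ and $E_0$. Consider any solution with $E\le E_0$, and any $K\ge1$.*

*(a) For continuous sampling and $A\ge A_0>0$, there are constants depending only on $g,E_0,A_0$ such that, for all $r>0$ and $1\le p\le6$,*

$$
c\min(r,1)\le S_p^R(r)^{1/p}\le C\min(r,1). \tag{12}
$$

*In particular, with $C_1=(C/c)^6$,*

$$
C_1^{-1}\le\frac{S_p^R(r)}{S_3^R(r)^{p/3}}\le C_1 . \tag{13}
$$

*(b) Let $\eta,D_0>0$. For stroboscopic sampling, there is a set of phases of measure at most $\eta$, depending on the solution and on $K$, with the following property. At every other phase with $\langle\int|\rho'|dx\rangle\ge D_0$, Eqs. (12) and (13) hold with constants depending only on $g,E_0,\eta,D_0$.*

*(c) For $p>6$ and $r\le1$, in both cases $S_p^R(r)\le C_p\,r^{p/2+3}$. In case (a) this exponent is optimal, and no bound of the form (13) holds uniformly over states of bounded energy.*

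The proof is in Appendix C. Part (a) covers every state simulated in Ref. [4], including the balanced mixture $\alpha=1$. By Eq. (13), the slope of $\ln S_p^R$ against $\ln S_3^R$ between two separations obeys

$$
\left|\beta_p^{\rm fit}-\frac p3\right|\le\frac{2\ln C_1}{\left|\ln\left[S_3^R(r_2)/S_3^R(r_1)\right]\right|}.
$$

Thus for $p\le6$, any deviation from $p/3$ at fixed $g$ vanishes as $r_1\to0$, at a rate independent of the observation time and of the shape of the PDF.

### B. Exact Scaling Exponents

The constants in Theorem 2 depend on $g$, which leaves room for other scaling laws between the healing length and the cloud size. The TF limit isolates this range. From here on, $r$ and the bounded interval $W$ are measured in units of $R$. Define

$$
s_p(r;W)=\mathbb E\int_W|\delta_rZ|^p\,dy . \tag{14}
$$

Equation (10) connects $s_p$ to the GPE in three ways.

1. The histogram of the increments of $u_a-\langle u_a\rangle$ converges weakly to the distribution of $\delta_rZ$, whose moments are $s_p/|W|$.
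2. For $p\le2$, the normalized structure function $R^{-1}(4R/3a)^pS_p^R(Rr;RW)$ converges to $s_p(r;W)$.
3. For any $p$, suppose the images have Gaussian resolution $\ell R$. The same normalized quantity then converges to Eq. (14) with $Z$ blurred on the scale $\ell$. This tends to $s_p$ as $\ell\to0$, because $\mathbb E\int|Z|^p<\infty$ (Appendix D).

Let $\gamma_p=2^{p/2}\Gamma(\frac{p+1}2)/\sqrt\pi$ be the absolute moments of a standard Gaussian.

**Theorem 3.** *The following hold as $r\to0$.*

*(a) For $0<|y|<1$, $\delta_rZ(y)/\sqrt r$ converges to a centered Gaussian of variance $2/[\pi(1-y^2)]$. For a closed interval $W\subset(-1,1)$ and every $p$,*

$$
s_p(r;W)\sim\gamma_p\Big(\frac{2r}\pi\Big)^{p/2}\int_W\frac{dy}{(1-y^2)^{p/2}} . \tag{15}
$$

*Hence $\zeta_p=p/2$ and $\beta_p=p/3$.*

*(b) Let $W=[-2,2]$, which contains the whole cloud. For $p<2$, Eq. (15) holds with the integral taken over $(-1,1)$. For $p=2$, $s_2\asymp r\ln(1/r)$. For $p>2$,*

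$$
s_p(r;W)\sim2\gamma_p\,\pi^{-p/2}\,r\,\ln^{p/2}(1/r). \tag{16}
$$

*Hence $\zeta_p=\beta_p=\min(p/2,1)$.*

The proof is in Appendix D. In the bulk, the step supplies a $k^{-2}$ spectrum, and dephasing spreads it into fluctuations with Brownian scaling. The ESS exponents equal those of K41, although $\zeta_3=3/2$ and no energy passes between modes. Near the edges the sound speed vanishes and the waves are amplified. Layers of width $r$ then dominate every moment above the second, and the K41 values are lost.

At a fixed position, ESS also extends beyond the power-law range. Put

$$
\kappa_p=\sqrt{3(4p+1)} .
$$

By Eq. (11), the ratio $(\mathbb E|\delta_rZ(y)|^p)^{1/p}/(\mathbb E|\delta_rZ(y)|^3)^{1/3}$ lies between $1/\kappa_3$ and $\kappa_p$ at every $r$ for which it is defined. The failure in Theorem 3(b) therefore comes from pooling positions with very different variances.

### C. Probability Density Function

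By Theorem 3(a), the distribution of $z=\delta_rZ/\sqrt r$ over a bulk window converges to the density

$$
\mathcal P(z)=\frac1{2|W|}\int_W\sqrt{1-y^2}\;e^{-\pi(1-y^2)z^2/4}\,dy . \tag{17}
$$

This mixture of Gaussians does not depend on $r$. For $W=[-y_0,y_0]$, its flatness is

$$
\frac{3y_0}{2\operatorname{artanh}^2y_0}\left(\frac{y_0}{1-y_0^2}+\operatorname{artanh}y_0\right).
$$

It tends to the Gaussian value $3$ as $y_0\to0$ and diverges as $y_0\to1$. An arbitrarily large flatness is thus compatible with $\beta_p=p/3$ at all orders. Reference [4] raised the question of how fat tails can coexist with negligible intermittency, and Eq. (17) gives one exact mechanism.

### D. Experiment Proposal

The preparation proposed in Ref. [4] could test these results without fitting parameters. In trap units, Theorem 3(a) predicts the local variance

$$
\big\langle[\rho'(x+\tilde r)-\rho'(x)]^2\big\rangle\simeq\frac{9a^2\,\tilde r}{8\pi R\,(R^2-x^2)}
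$$

for $0<|x|<R$ and small separations $\tilde r=Rr$ in the scaling range. The same images can then be analyzed in two windows. Asymptotically, $\beta_6=2$ in a central window and $\beta_6=1$ over the whole cloud.

## V. Temporal Density Structure Functions

Following Ref. [4], we measure temporal increments by the $L^1$ distance between density profiles. We take the power before averaging and allow any lag $\Delta>0$:

$$
S_p^t(\Delta)=\Big\langle\Big(\int|\rho(x,2\pi n+\Delta)-\rho(x,2\pi n)|\,dx\Big)^p\Big\rangle . \tag{18}
$$

The temporal ESS exponent $\tau_p$ is the limit of $\ln S_p^t/\ln S_3^t$ as $S_3^t\to0$.

**Theorem 4.** *In the TF limit, $(4/3a)^pS_p^t(\Delta)$ converges to a limit $s_p^t(\Delta)$ for each $p$ and $\Delta$, without any blurring. At every lag,*

$$
s_1^t(\Delta)\le s_p^t(\Delta)^{1/p}\le\kappa_p\,s_1^t(\Delta). \tag{19}
$$

*Moreover, $s_p^t(\Delta)\asymp\Delta^{p/2}$ as $\Delta\to0$, and $s_3^t(2\pi n_j)\to0$ along a sequence of integers $n_j$. In both limits the exponent of $s_p^t$ is $\tau_p=p/3$.*

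*Proof.* Set $\Theta_1=0$ and

$$
Y(y)=\sum_kc_kP_k(y)\left[\cos(m_k\Theta_{d_k}+\omega_k\Delta)-\cos(m_k\Theta_{d_k})\right].
$$

We have $\rho\,dx=\frac34q\,dy$. The $L^1$ convergence in Theorem 1 and the argument for Eq. (10) give $s_p^t=\mathbb E(\int|Y|dy)^p$.

At each $y$, the variable $Y(y)$ has the form in the Lemma, with

$$
\sigma^2=2{\sum}'c_k^2P_k^2\sin^2\frac{\omega_k\Delta}2,\qquad b=-2\sum_{d_k=1}c_kP_k\sin^2\frac{\omega_k\Delta}2 .
$$

Equation (11) gives $s_1^t\ge\int\varsigma\,dy/\sqrt3$. Together with Minkowski's inequality, it also gives $(s_p^t)^{1/p}\le\sqrt{4p+1}\int\varsigma\,dy$. These bounds and Jensen's inequality prove Eq. (19).

For small $\Delta$, Eqs. (7) and (D1) give

$$
\sigma^2\le C(1-y^2)^{-1/2}\sum_k\min(k^{-2},\Delta^2)\le C\Delta(1-y^2)^{-1/2}.
$$

Using also Eq. (8), we find $|b|\le C\Delta(1-y^2)^{-1/4}$. Thus $\int\varsigma\le C\Delta^{1/2}$ and $\int\varsigma^3\le C\Delta^{3/2}$.

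Of order $1/\Delta$ unfrozen modes satisfy $1\le\omega_k\Delta\le2$, and each contributes at least $c\Delta^2$ to $\int\sigma^2$. Hence $\int\varsigma^2\ge c\Delta$. By Cauchy-Schwarz, $\int\varsigma\ge(\int\varsigma^2)^2/\int\varsigma^3\ge c\Delta^{1/2}$, which proves the power law.

Finally, equidistribution supplies integers $n_j\to\infty$ with $2\pi n_j\sqrt d\to0$ modulo $2\pi$ for every $d$. At $\Delta=2\pi n_j$ we have $b=0$, and $\int\sigma^2\to0$ by dominated convergence. This integral is never zero, since $c_3\ne0$ and $\omega_3=\sqrt6$. Equation (19) now gives $\tau_p=p/3$. ∎

Equation (19) holds however irregularly $s_1^t$ depends on the lag. In contrast to the spatial case, the edges leave $\tau_p$ unchanged, because the increment is integrated over the cloud before its power is taken.

## VI. Conclusion

In this work, we derived the ESS of a trapped 1D condensate from the GPE. At any fixed interaction strength, the time-averaged spatial structure functions obey ESS up to the sharp order $p=6$, uniformly in the observation time. In the TF limit, we obtained the statistics at every order. The ESS exponents are $p/3$ in the bulk and in time, but $\min(p/2,1)$ over the whole cloud. Since this limit is quasi-periodic, K41-like ESS exponents do not by themselves indicate chaos or turbulence.

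The results have limits. The constants in Theorem 2 are not optimized, so they do not predict the small fitted deviations at $g=100$. Part (b) of that theorem covers most sampling phases but cannot single out $s=0$. Theorems 3 and 4 take the TF limit before the small-scale limit and require $K\ll1/a$, a condition that the long runs of Ref. [4] do not meet. Convergence of spatial moments with $p>2$ is proved at finite resolution only. The exponents above the healing length for balanced mixing or later times remain open, as does a proof of chaos itself.

## Appendix A: Proof of Theorem 1

Put $w=q-q_*=au_a$. The functional

$$
\mathcal E[\phi]=\int\left[\tfrac{\epsilon^2}2|\partial_y\phi|^2+\tfrac14w^2+\tfrac12(y^2-1)_+\,q\right]dy \tag{A1}
$$

differs from the energy of Eq. (4) by a multiple of the mass and a constant. It is therefore conserved. At mass $4/3$ it is minimized by the rescaled state $\phi_0$, and among odd functions by $\phi_1$. Unlabeled norms are in $L^2(\mathbb R)$.

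**1. Initial energy.** Take the trial function $f=\min(q_*^{1/2},\,q_*\delta^{-1/2})$ with $\delta=\epsilon^{2/3}$. It satisfies $\int f'^2\le C\ln(1/\delta)$ and $\int(f^2-q_*)^2\le C\delta^3$, and its mass deficit is $O(\delta^2)$. Multiplying it by $\tanh(y/\epsilon)$ adds $O(\epsilon)$ to $\mathcal E$ and to the deficit. After normalization, these two functions give

$$
\mathcal E[\phi_0]\le C\epsilon^2\ln(1/\epsilon),\qquad \mathcal E[\phi_1]\le C\epsilon .
$$

Since $\big||\phi_j|-\sqrt{q_*}\big|^2\le|\phi_j^2-q_*|$, we have $|\phi_j|\to\sqrt{q_*}$ in $L^4$. Hence $\phi_0\phi_1\to\operatorname{sgn}(y)q_*=u(\cdot,0)$ in $L^2$.

At $t=0$,

$$
w=\frac{(\phi_0^2-q_*)+\alpha^2(\phi_1^2-q_*)}{1+\alpha^2}+a\phi_0\phi_1 .
$$

The first term is even and the second is odd. The cross terms between $\phi_0$ and $\phi_1$ in the other parts of $\mathcal E$ also vanish by parity. Convexity and Eq. (5) then give $u_a(0)\to u(0)$ and

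$$
\mathcal E\le\frac{\mathcal E[\phi_0]+\alpha^2\mathcal E[\phi_1]}{1+\alpha^2}+\frac{a^2}4\|\phi_0\phi_1\|^2=\frac{a^2}4\Big[\sum_kc_k^2N_k+o(1)\Big]. \tag{A2}
$$

Splitting the exterior at $|y|=1+\delta$, now with $\delta=a^{2/3}$, we obtain at all times

$$
\int_{|y|>1}q\,dy\le\sqrt{2\delta}\,\|w\|+\mathcal E/\delta=O(a^{4/3}). \tag{A3}
$$

**2. Individual modes.** With $J=\epsilon\operatorname{Im}(\bar\phi\,\partial_y\phi)$, finite-energy solutions satisfy, in the sense of distributions,

$$
\partial_tq+\partial_yJ=0,\qquad \partial_tJ+\partial_y\left(\epsilon^2|\partial_y\phi|^2+\tfrac14q^2-\tfrac{\epsilon^2}4\partial_y^2q\right)+yq=0 .
$$

For $k\ge1$, choose a smooth compactly supported $f_k$ equal to $P_k$ on $[-1,1]$. Let $b_k=\int f_kw$, so that $\dot b_k=\int f_k'J$.

We use the identity $\partial_y(q_*^2/4)+yq_*=0$ and Legendre's equation, which reads $\frac12q_*P_k''-yP_k'=-\omega_k^2P_k$. They give

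$$
\ddot b_k+\omega_k^2b_k=\int_{|y|>1}(\omega_k^2f_k-yf_k')\,q+\int f_k''\left(\epsilon^2|\partial_y\phi|^2+\tfrac14w^2\right)-\frac{\epsilon^2}4\int f_k''''q .
$$

The factor $\omega_k^2f_k-yf_k'$ vanishes at $y=\pm1$, so it is bounded outside by $C_k(y^2-1)$. The right side is therefore at most $C_k(\mathcal E+\epsilon^2)\le C_k'a^2$ in absolute value, at all times.

The initial state is real, so $\dot b_k(0)=0$. Solving the driven oscillator and using $aT\to0$, we find, uniformly for $t\le T$,

$$
b_k=a\,c_kN_k\cos\omega_kt+o(a),\qquad \dot b_k=-a\,c_kN_k\omega_k\sin\omega_kt+o(a). \tag{A4}
$$

By Eq. (A3), $\int P_ku_a=c_kN_k\cos\omega_kt+o(1)$. This also holds for $k=0$, by mass conservation.

**3. The remaining modes.** Fix $M$ and put

$$
V=-\sum_{k=1}^M\frac{c_k\sin\omega_kt}{2\omega_k}f_k' .
$$

Pointwise, $\frac{\epsilon^2}2|\partial_y\phi|^2\ge aJV-\frac12a^2qV^2$. We integrate this inequality using Eq. (A4), the bound $\|w\|=O(a)$, and $\int q_*P_k'P_l'=2\omega_k^2N_k\delta_{kl}$. The result is

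$$
\int\tfrac{\epsilon^2}2|\partial_y\phi|^2\ge\frac{a^2}4\Big[\sum_{k\le M}c_k^2N_k\sin^2\omega_kt+o(1)\Big].
$$

Let $e_M=\sum_{k>M}c_k^2N_k$. Subtracting from Eq. (A2) gives

$$
\|u_a\|^2\le\sum_{k\le M}c_k^2N_k\cos^2\omega_kt+e_M+o(1).
$$

By step 2, the sum is the squared norm of the projection of $u_a$ on $P_0,\dots,P_M$, up to $o(1)$. The orthogonal part thus has squared norm at most $e_M+o(1)$, and $\|u_a-u\|\le2\sqrt{e_M}+o(1)$.

Letting $M\to\infty$ proves convergence in $L^2$. Convergence in $L^1$ follows from Cauchy-Schwarz on $[-1,1]$ and Eq. (A3) outside. ∎

## Appendix B: Proof of the Lemma

It suffices to prove the bounds for finite sums and pass to the limit. Consider a relation $\sum n_km_k=0$ with integers $n_k$, within one class. By Eq. (8), the largest term dominates if $\sum|n_k|\le4$ or if all $|n_k|\le1$. In either case the relation is trivial.

The first case shows that the moments of $X$ up to order four equal those for independent uniform phases. Thus $\mathbb E(X-b)^2=\sigma^2$, $\mathbb E(X-b)^3=0$, and

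$$
\mathbb E(X-b)^4=3\sigma^4-\tfrac38{\sum}'z_k^4\le3\sigma^4 .
$$

It follows that $\mathbb EX^2=\varsigma^2$ and $\mathbb EX^4\le3\varsigma^4$. Hölder's inequality $\mathbb EX^2\le(\mathbb E|X|)^{2/3}(\mathbb EX^4)^{1/3}$ gives the lower bound.

For the upper bound, use $e^{x\cos\vartheta}\le\cosh x+\sinh x\cos\vartheta$ and expand the product over $k$. By the second case, only the constant term survives averaging. For real $\xi$ we get

$$
\mathbb E\,e^{\xi(X-b)}\le{\prod}'\cosh(\xi z_k)\le e^{\xi^2\sigma^2}.
$$

Combine this with $|x|^p\le(p/e\xi)^pe^{\xi|x|}$ at $\xi=\sqrt{p/2}/\sigma$. This gives $(\mathbb E|X-b|^p)^{1/p}\le2\sqrt p\,\sigma$. Adding $|b|$ and applying Cauchy-Schwarz proves Eq. (11).

The sums $X_d$ over separate classes are independent and centered, and $\sum_d\mathbb EX_d^4\le3\sigma^2\sup_d\sigma_d^2$. Lyapunov's central limit theorem therefore applies. Equation (11) supplies the uniform integrability needed for the moments. ∎

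## Appendix C: Proof of Theorem 2

**1. Upper bounds.** Conservation of mass and energy gives

$$
\|\partial_x\psi\|_2^2+\|x\psi\|_2^2\le2E_0,\qquad \|\psi\|_\infty^2\le\sqrt{2E_0}.
$$

We use the Strichartz estimate for the oscillator [16]:

$$
\|e^{-it\hat H_0}f\|_{L^6([0,2\pi]\times\mathbb R)}\le C\|f\|_2 .
$$

The derivative $\partial_x\psi$ solves the linear oscillator equation with source $x\psi+g\,\partial_x(|\psi|^2\psi)$. This source has $L^2$ norm at most $\sqrt{2E_0}+6gE_0$. Apply Duhamel's formula on each period separately, and use $|\partial_x\rho|\le2\|\psi\|_\infty|\partial_x\psi|$. We obtain

$$
\int_{2\pi n}^{2\pi(n+1)}\|\partial_x\rho\|_6^6\,dt\le B(g,E_0)\qquad\text{for every }n. \tag{C1}
$$

For continuous sampling, $\langle\|\partial_x\rho\|_6^6\rangle\le B/2\pi$. For stroboscopic sampling, the integral of this average over $s\in[0,2\pi]$ is at most $B$. It is therefore at most $B/\eta$ outside a set of phases of measure $\eta$.

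We also have $\|\partial_x\rho\|_1\le2\sqrt{2E_0}$, and $|f|^p\le|f|+|f|^6$ for $1\le p\le6$. Hence $\langle\|\partial_x\rho\|_p^p\rangle\le C$, and by Jensen's inequality a similar bound holds for $\rho'$. The inequalities $\|\delta_rf\|_p\le r\|\partial_xf\|_p$ and $\|\delta_rf\|_p\le2\|f\|_p$ give the upper bound in Eq. (12).

Finally, $\|\partial_x\rho'\|_2\le C$ at all times, so $|\delta_r\rho'|\le Cr^{1/2}$. For $p>6$ this gives $S_p^R\le(Cr^{1/2})^{p-6}S_6^R\le C_pr^{p/2+3}$.

**2. Lower bound.** At all times, $\int x^2|\rho'|\le4E_0$. For continuous sampling, the Kohn theorem and Cauchy-Schwarz give

$$
\tfrac12A^2=\Big\langle\Big(\int x\rho'\Big)^2\Big\rangle\le4E_0\Big\langle\int|\rho'|\Big\rangle .
$$

So in case (a) we may take $D_0=A_0^2/8E_0$, and in both cases $\langle\|\rho'\|_1\rangle\ge D_0$.

Choose $L\ge1$ with $L^2\ge16E_0/D_0$, so that $\int_{|x|>L}|\rho'|\le D_0/4$. Let $m=\lceil2L/r\rceil$. For $|x|<L$ we have $x+mr>L$ and

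$$
|\rho'(x)|\le\sum_{j=0}^{m-1}|\delta_r\rho'(x+jr)|+|\rho'(x+mr)| .
$$

Integrating over $|x|<L$ and using Hölder's inequality gives $\|\rho'\|_1\le2Lm\|\delta_r\rho'\|_p+D_0/2$. After averaging,

$$
S_p^R(r)^{1/p}\ge\frac{D_0\,r}{4L(2L+r)} ,
$$

which completes Eq. (12).

**3. Sharpness.** Let $\Phi$ be any state (2), so that $\Phi(0)>0$. Let $\chi$ be real, smooth, supported in $(-1,1)$ and equal to $1$ on $[-\frac12,\frac12]$. Start from the normalization of $\Phi+N^{-1/2}\chi(Nx)$, and take $K=1$. As $N\to\infty$, the energy stays bounded, $A$ stays bounded below, and $\|\hat H_0\psi(0)\|_2\le CN$.

Duhamel's formula gives $\|\psi(t)-\psi(0)\|_2\le CNt$. With the bound on $\partial_x\psi$, this implies $\|\rho(t)-\rho(0)\|_\infty\le C(Nt)^{1/2}$.

Take $r=2/N$ and $|x|\le1/(2N)$. Initially, $|\delta_r\rho|=2\Phi(0)N^{-1/2}+O(N^{-1})$. Half of this size persists for $t\le cN^{-2}$, if $c$ is small. By Eq. (C1), the mean contributes only $|\delta_r\langle\rho\rangle|\le Cr^{5/6}$.

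Hence $S_p^R(r)\ge cN^{-p/2-3}$. Since $S_3^R(r)\le CN^{-3}$, the ratio in Eq. (13) is at least $cN^{p/2-3}$, which diverges for $p>6$. ∎

## Appendix D: Proof of Theorem 3

We use the standard bounds [19], for $k\ge1$ and $|y|<1$,

$$
|P_k|\le\min\left\{1,\frac{C}{k^{1/2}(1-y^2)^{1/4}}\right\},\qquad |P_k'|\le C\min\left\{k^2,\frac{k^{1/2}}{(1-y^2)^{3/4}}\right\}. \tag{D1}
$$

We also use Laplace's formula, which is uniform on compact subsets of $0<\theta<\pi$ [19]:

$$
P_k(\cos\theta)=\sqrt{\frac2{\pi k\sin\theta}}\Big[\cos\big((k+\tfrac12)\theta-\tfrac\pi4\big)+O(k^{-1})\Big]. \tag{D2}
$$

**1. A uniform variance bound.** Suppose that $y$ and $y+r$ lie in $(-1,1)$. Put $\nu=\min\{1-y^2,\,1-(y+r)^2\}$. The increment $\delta_rZ(y)$ has the form in the Lemma, with $b=0$ and $z_k=c_k\delta_rP_k(y)$. Equations (7) and (D1) give

$$
z_k^2\le C\nu^{-1/2}\min(k^{-2},r^2/\nu),\qquad z_k^2\le Ck^{-1}\min\big(r^2k^4,\,1,\,k^{-1}\nu^{-1/2}\big). \tag{D3}
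$$

Summing the first bound gives $\sigma^2\le Cr/\nu$. For $\nu<r$, summing the second gives $\sigma^2\le C[1+\ln(r/\nu)]$. Together,

$$
\sigma^2(y,r)\le C\ln(1+r/\nu). \tag{D4}
$$

**2. Bulk variance.** Fix $y=\cos\theta$ with $0<|y|<1$. Write $y+r=\cos(\theta-h)$, so that $h\sim r/\sin\theta$. Fix a small $\delta>0$. By Eq. (D3), the modes with $kh\notin[\delta,1/\delta]$ contribute at most $C_y\delta h$ to $\sigma^2$. For the other odd modes, Eqs. (7) and (D2) give

$$
z_k^2=\frac{32}{\pi^2k^2\sin\theta}\left\{\sin^2\frac{kh}2\Big[1-\sin\big((2k+1)(\theta-\tfrac h2)\big)\Big]+O_\delta(h)\right\}.
$$

The error terms sum to $O_\delta(h^2)$. So do the frozen modes, since Eq. (8) allows only $O_\delta(1)$ of them in this range.

The oscillating sine has partial sums over odd $k$ bounded by $1/|\sin(2\theta-h)|$, which stays finite because $y\ne0$. The weights $k^{-2}\sin^2(kh/2)$ have size and total variation $O_\delta(h^2)$. Summation by parts shows that this term also contributes $O_\delta(h^2)$.

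What remains is a Riemann sum with spacing $2h$. Letting $h\to0$ and then $\delta\to0$, we find

$$
\sigma^2\sim\frac{16}{\pi^2\sin\theta}\cdot\frac h2\int_0^\infty\frac{\sin^2(\xi/2)}{\xi^2}\,d\xi=\frac{2h}{\pi\sin\theta}\sim\frac{2r}{\pi(1-y^2)} .
$$

By Eqs. (8) and (D3), every class has

$$
\sigma_d^2\le C_y\sum_{j\ge0}\min(5^{-2j},r^2)\le C_yr^2\ln(1/r)=o(\sigma^2).
$$

The Lemma gives the Gaussian limit and convergence of the moments at $y$. On $W$, Eqs. (11) and (D4) bound $r^{-p/2}\mathbb E|\delta_rZ|^p$ uniformly. Dominated convergence proves part (a).

**3. Edge variance.** Let $v(y)=\mathbb EZ(y)^2=\frac12\sum'c_k^2P_k(y)^2$, which is even in $y$. Take $y=\cos\theta$ with $\theta$ small.

For $k\le1/\theta$, Eq. (D1) gives $1-P_k^2\le Ck^2\theta^2$, so replacing $P_k^2$ by $1$ changes $v$ by $O(1)$. The modes with $k>1/\theta$ contribute at most $C\sum k^{-2}/\theta=O(1)$. Any single class, including the frozen one, contributes at most $C\sum_j5^{-j}$. Hence

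$$
v(y)=\frac4\pi\sum_{k\ \mathrm{odd},\,k\le1/\theta}\frac1k+O(1)=\frac1\pi\ln\frac1{1-|y|}+O(1).
$$

With Eq. (11), this shows that $\mathbb E\int|Z|^p<\infty$ for all $p$. Since $v\to\infty$ while the class variances stay bounded, the Lemma gives $\mathbb E|Z(y)|^p\sim\gamma_pv(y)^{p/2}$ as $|y|\to1$.

**4. The whole cloud.** An increment with one endpoint outside the cloud equals $\pm Z$ at the other endpoint. The two edges therefore contribute

$$
2\int_{1-r}^1\mathbb E|Z(y)|^p\,dy\sim2\gamma_p\pi^{-p/2}\,r\ln^{p/2}(1/r). \tag{D5}
$$

For increments with both endpoints inside, the set where $\nu<\delta$ has length at most $4\delta$. By Eqs. (11) and (D4), their total contribution is at most

$$
C_p\int_0^1\ln^{p/2}(1+r/\nu)\,d\nu .
$$

This is $O(r)$ for $p>2$ and $O(r\ln(1/r))$ for $p=2$. Together with Eq. (D5), it proves both cases.

For $p<2$, the contribution (D5) is $o(r^{p/2})$. The interior region $\nu<\delta$ contributes at most $C_pr^{p/2}\delta^{1-p/2}$. Applying part (a) to the rest and letting $\delta\to0$ completes the proof. ∎
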